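# Milnor fibres are moduli spaces of monopoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Seifert fibred homology 3-sphere $Y$ is the link of a complete intersection surface singularity. We prove that, for a quasiregular Sasakian metric on $Y$, the moduli space of $U(2)$ monopoles with fixed determinant and two simple Dirac singularities is homeomorphic to the Milnor fibre of that singularity. Thus gauge theory on $Y$ produces a 4-manifold bounded by $Y$ whose signature is eight times the Casson invariant. For Brieskorn spheres, the flat connections appear as vanishing cycles in this moduli space when the two singular points collide. We also treat rational homology spheres and higher charge, and we solve the existence problem in every rank.

## 1. Introduction

### Setting

Throughout, $Y$ is a rational homology 3-sphere with an effective, fixed-point-free action of $\mathbb R/\mathbb Z$, generated by a vector field $\xi$. Let $\pi:Y\to\Sigma$ be the quotient map. The exceptional fibres lie over $x_1,\dots,x_n$ and have multiplicities $a_1,\dots,a_n$. The metric is
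$$g=\alpha^2+\pi^*g_\Sigma ,$$
where $\alpha$ is any invariant 1-form with $\alpha(\xi)=1$ and $g_\Sigma$ is any orbifold metric. We put $\omega=\pi^*\mathrm{vol}_\Sigma$ and orient $Y$ by $\alpha\wedge\omega$. As a Riemann surface, $\Sigma$ is $\mathbb P^1$. Up to scale, every quasiregular Sasakian metric on a rational homology sphere has this form.

Let $Z\subset Y$ be finite. A *monopole* is a Hermitian bundle $E$ on $Y\setminus Z$ with a unitary connection $A$ and a skew-Hermitian endomorphism $\Phi$ satisfying
$$F_A=*\nabla_A\Phi ,$$
with Dirac singularities along $Z$ in the sense of [CH, BH, Y]. At distance $r$ from a singular point of *weight* $(k_1,\dots,k_N)\in\mathbb Z^N$, the eigenvalues of $\Phi$ are $ik_j/2r+O(1)$.

### Previous results

Biswas and Hurtubise [BH] set out to classify monopoles on Sasakian three-folds. They showed that a monopole is determined by certain holomorphic data. For a regular fibration, they showed that the data with a given smooth spectral curve form a torsor under its Picard group. They conjectured that all stable data come from monopoles. Yoshino [Y] proved this, extending the product case of Charbonneau and Hurtubise [CH].

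For arbitrary metrics, Pauly [P] computed the expected dimension of the moduli space. Habibi Esfahani [E] constructed irreducible $SU(2)$ monopoles of large mass on every rational homology sphere. These results do not determine the topology of the moduli space. I know of no earlier determination of a non-abelian monopole moduli space on a rational homology sphere, even on the round $S^3$.

A separate line of work concerns the Brieskorn–Hamm singularity $X(a_1,\dots,a_n)\subset\mathbb C^n$. It is defined by $n-2$ equations $\sum_i c_{ji}t_i^{a_i}=0$, where all maximal minors of $(c_{ji})$ are non-zero. For $n\le2$ we take $X=\mathbb C^2$. Its link is the universal abelian cover of $Y$ [N], and so is $Y$ itself when $H_1(Y;\mathbb Z)=0$. In that case, with $Y$ oriented as the link, the Casson invariant satisfies
$$8\lambda(Y)=\operatorname{sign}(\text{Milnor fibre of }X).\tag{1}$$
This is due to Fintushel and Stern [FS] for $n=3$, and to Neumann–Wahl [NW] and Fukuhara–Matsumoto–Sakamoto [FMS] in general. Atiyah asked for a description of instanton Floer homology in terms of the Milnor fibre. The answers I know, including those of Saveliev [S] and, for $SL_2(\mathbb C)$, Muñoz-Echániz [M], equate numerical invariants. We show that the Milnor fibre itself is a gauge-theoretic moduli space on the link.

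### New results

Choose points $p_1^\pm,\dots,p_\ell^\pm$ on $2\ell$ distinct regular fibres. Fix a rank one monopole $\Lambda$ with weight $\pm1$ at $p_j^\pm$; these exist by §2. Let $\mathcal M_\ell$ be the space of isomorphism classes of rank two monopoles with determinant isomorphic to $\Lambda$, weight $(1,0)$ at each $p_j^+$, and weight $(0,-1)$ at each $p_j^-$. Reducible monopoles are included. We give $\mathcal M_\ell$ the quotient of the $C^\infty_{\rm loc}$ topology on $Y\setminus Z$.

Consider parallel transport for $\nabla_\xi-i\Phi$ once around a fibre. For regular fibres, its trace $T$ and determinant $D$ are rational functions on $\Sigma$. We have $T\in H^0(\mathcal O(Q))$, where $Q=\sum_j\pi(p_j^-)$. For the $i$-th exceptional fibre, call the trace $t_i$ and the determinant $d_i$. Both $D$ and the $d_i$ depend only on $\Lambda$.

Define Chebyshev polynomials $P_a$ by $P_a(\lambda+\mu,\lambda\mu)=\lambda^a+\mu^a$. The traces give the *Wilson loop map*
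$$W:\mathcal M_\ell\longrightarrow V_\ell=\{(T,t_1,\dots,t_n)\in H^0(\mathcal O(Q))\times\mathbb C^n:\ P_{a_i}(t_i,d_i)=T(x_i)\text{ for all }i\}.$$

**Theorem A.** *The map $W:\mathcal M_1\to V_1$ is a homeomorphism. The variety $V_1$ is a smooth affine surface, diffeomorphic to the interior of the Milnor fibre of $X(a_1,\dots,a_n)$.*

No further genericity is required of $\alpha$, $g_\Sigma$, the two points or $\Lambda$. Combining the theorem with (1) gives the following.

**Corollary.** *The moduli space $\mathcal M_1$ is the interior of a compact, simply connected, parallelizable 4-manifold whose boundary is the universal abelian cover of $Y$. If $Y$ is an integral homology sphere, the boundary is $Y$ and, with the complex orientation,*
$$\operatorname{sign}(\mathcal M_1)=8\lambda(\partial\mathcal M_1).$$

For two non-antipodal points of the round $S^3$, the moduli space is $\mathbb R^4$. For the round Poincaré sphere it is the $E_8$ plumbing.

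The next theorem locates the flat connections in this picture. Let $Y$ be an integral homology sphere with $n=3$. Fix $p^-=p$, and let $p^+$ run through a sequence tending to $p$. Take the Higgs field of the determinant to have mean zero. Write $\mathcal M^{(j)}\cong V^{(j)}$ for the resulting moduli spaces. Then $d_i\to1$, so $V^{(j)}$ tends to the surface $V^{(\infty)}$ defined by $d_1=d_2=d_3=1$.

**Theorem B.** *The singular points of $V^{(\infty)}$ are nodes $v_\rho$, one for each conjugacy class of irreducible representations $\rho:\pi_1Y\to SL_2(\mathbb C)$. Let $E_j\in\mathcal M^{(j)}$ satisfy $W(E_j)\to v_\rho$.*

1. *If $\rho$ is conjugate into $SU(2)$, then $E_j$ converges on $Y\setminus\{p\}$ to the flat connection $\rho$ with $\Phi=0$.*
2. *Otherwise, every subsequence has a further subsequence converging to an irreducible $SU(2)$ monopole of weight $(1,-1)$ at $p$.*

For large $j$ the nodes give disjoint vanishing spheres in $\mathcal M^{(j)}$, each of self-intersection $-2$. By [FS], the irreducible flat $SU(2)$ connections number $2|\lambda(Y)|$ and form a basis of instanton Floer homology. So the Casson invariant counts the vanishing spheres on which the monopoles become flat. These spheres span a copy of the ungraded Floer homology in $H_2(\mathcal M^{(j)})$.

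Finally, we treat higher charge and rank. Put $\delta=T^2-4D$, regarded as a section of $\mathcal O(2Q)$.

**Theorem C.**

1. *For every $\ell\ge1$, the map $W:\mathcal M_\ell\to V_\ell$ is continuous and surjective, and every sequence with bounded image has a convergent subsequence. If $\delta$ has simple zeros, the fibre of $W$ is a torsor under the Jacobian of a curve of genus $\ell-1$.*
2. *Let $N\geq2$. Prescribe weights in $\mathbb Z^N$ at any finite set of points of $Y$, with at least one weight not a multiple of $(1,\dots,1)$. An irreducible $U(N)$ monopole with these weights exists if and only if the sum of all their entries is zero.*

The main external input is Yoshino's existence theorem, stated as (F3) below. Formula (1) is quoted, not reproved. Theorem A asserts a homeomorphism, and the smooth structure in the Corollary is that of $V_1$.

## 2. Monopoles and holomorphic bundles

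We write $\Delta=\operatorname{div}\operatorname{grad}$ and $r_p$ for the distance to $p$. Let $\Gamma_p$ be the Green function of mean zero with
$$\Delta\Gamma_p=4\pi/\mathrm{vol}(Y)-4\pi\delta_p .$$
Then $|\Gamma_p-1/r_p|$ is bounded uniformly in $p$.

If integers $k_p$ have sum zero, put $\Phi=\frac i2\sum k_p\Gamma_p$. The form $\frac{i}{2\pi}*d\Phi$ is closed on $Y\setminus Z$. It has integral periods, because $H_2(Y\setminus Z;\mathbb Z)$ is generated by small spheres around the points of $Z$. Hence a rank one monopole with weights $k_p$ exists.

### 2.1. The correspondence

Let $X_1,X_2$ be a local oriented orthonormal frame of $\ker\alpha$. Let $\mathcal O_Y$ be the sheaf of functions killed by $\xi$ and $X_1+iX_2$. Locally these are the holomorphic functions of a transverse coordinate $z$.

For $\tau\in\mathbb R$ consider the equation
$$F_A=*\nabla\Phi-i\tau\omega\cdot\mathrm{id}.\tag{2}$$
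Given a solution, the local sections satisfying
$$\nabla_\xi s=i\Phi s,\qquad(\nabla_1+i\nabla_2)s=0\tag{3}$$
form a locally free $\mathcal O_Y$-module.

The *scattering map* at $p\in Z$ is transport along $\xi$ from a transverse disc just below $p$ to one just above. By a *bundle* we mean a locally free $\mathcal O_Y$-module on $Y\setminus Z$ whose scattering maps are meromorphic. In suitable frames the scattering map is $\operatorname{diag}(z^{k_1},\dots,z^{k_N})$, and this defines the weight of the bundle at $p$. A bundle of weight zero at $p$ extends over $p$.

We use the following results of [Y], which build on [CH, BH].

**(F1)** A solution of (2) with Dirac singularities gives a bundle with the same weights.

**(F2)** A bundle has a real degree $\deg E=\frac i{2\pi}\int\alpha\wedge\operatorname{tr}F$. It is computed from the Chern connection of any Hermitian metric admissible in the sense of [Y], and it is independent of that metric.

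It follows that $\deg E=\deg\det E$ and that the degree is additive on line bundles. A solution of (2) with Dirac singularities has degree $\tau\operatorname{rank}(E)\operatorname{vol}(Y)/2\pi$. A line bundle pulled back from the orbifold $\Sigma$ has its orbifold degree.

Call $E$ *stable* if every proper non-zero subbundle has smaller degree-to-rank ratio.

**(F3)** Every stable bundle, in particular every line bundle, comes from a solution of (2) with Dirac singularities. If its degree is zero, it therefore comes from a monopole.

Call a solution of (2) on $Y\setminus Z$ *tame* if $|\Phi|=O(1/r)$ near $Z$. We use a growth argument of Mochizuki and Yoshino [MY]. Along an orbit, (3) gives $|\xi\log|s||\le|\Phi|$. In a flow box $(t,z)$ centred at $p$ we have $r\asymp|t|+|z|$. So the scattering map of a tame solution and its inverse are bounded by a power of $1/|z|$, and a tame solution gives a bundle. Likewise, a solution $s$ of (3) on the punctured box is bounded by a power of $1/r$: follow the orbit away from $p$ to the top or bottom of the box.

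The next lemma is a version of the Bochner argument in [CH, BH].

**Lemma 1.** *Let $E,E'$ be tame solutions of (2) with constants $\tau\ge\tau'$, and let $s:E\to E'$ be a non-zero morphism of bundles. Then $\tau=\tau'$, and $s$ is parallel and intertwines the Higgs fields.*

*Proof.* Work on $\operatorname{Hom}(E,E')$, and write $d\alpha=\kappa\omega$. At a given point, take $X_1,X_2$ to be lifts of a frame on $\Sigma$ that is synchronous there, so that $[X_1,X_2]=-\kappa\xi$ at the point. Differentiating (3) gives
$$(\nabla_1^2+\nabla_2^2)s=-iF_{12}s-\kappa\Phi s,\qquad\nabla_\xi^2s=i(\nabla_\xi\Phi)s-\Phi^2s .$$
Add these, use (2), and note that $\operatorname{Re}\langle\Phi s,s\rangle=0$. For $f=|s|^2$ we obtain
$$\tfrac12\Delta f=|\nabla s|^2+|\Phi s|^2+(\tau-\tau')f.\tag{4}$$
By (3), $|\nabla_\xi s|=|\Phi s|$ and $\nabla_2s=i\nabla_1s$. Therefore
$$|df|^2\le4f|\Phi s|^2+4f|\nabla_1s|^2\le f\Delta f .$$
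So $\log(1+f)$ is subharmonic on $Y\setminus Z$. It is $O(\log(1/r))$, hence $o(1/r)$, so it extends subharmonically to $Y$ and is constant. Thus every term on the right of (4) vanishes. ∎

Call a rank two bundle of degree zero *polystable* if it is stable or a sum of two line bundles of degree zero.

**Proposition 2.** *Let $\Lambda$ be a rank one monopole. Every tame rank two solution of $F=*\nabla\Phi$ with determinant $\Lambda$ is a monopole. Isomorphism classes of these monopoles correspond bijectively to isomorphism classes of polystable bundles with determinant isomorphic to $\Lambda$.*

*Proof.* By Lemma 1, two tame solutions with $\tau=0$ and isomorphic bundles are isomorphic: take the unitary part of the bundle isomorphism.

Let $E$ be a tame solution with determinant $\Lambda$. If $E$ is stable, it is isomorphic to the monopole supplied by (F3). Otherwise it has a line subbundle $L$ with $\deg L\ge0$. Equip $L$ with the solution from (F3) and apply Lemma 1 to the inclusion. We find that $\deg L=0$ and that $E$ is the sum of the monopoles $L$ and $\Lambda L^{-1}$. In both cases $E$ is a monopole and is polystable.

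Conversely, a polystable bundle with determinant $\Lambda$ comes from a monopole by (F3). The determinant of that monopole is isomorphic to $\Lambda$ by the first paragraph. ∎

### 2.2. Local models

Until §8, the points of $Z$ lie on distinct regular fibres. Let $z$ be a coordinate centred at $x\in\Sigma$. Restriction to a transverse disc missing $Z$ describes bundles near the fibre over $x$, together with their morphisms and subbundles, as follows.

*Regular fibre.* A bundle is a holomorphic bundle on the disc with a meromorphic automorphism $G$, its *monodromy*. If the fibre misses $Z$, then $G$ is holomorphic and invertible. Weight $(1,0)$ means that $G$ is holomorphic and $\det G$ has a simple zero. Weight $(0,-1)$ means the same for $G^{-1}$.

*Fibre of multiplicity $a$ missing $Z$.* The transverse disc has a coordinate $w$ with $z=w^a$. The first return map is $w\mapsto\zeta w$ for a primitive $a$-th root of unity $\zeta$. A bundle is a holomorphic bundle on the disc with an automorphism $\gamma$ covering this rotation, and $G=\gamma^a$. On sections,
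$$\gamma(f(w)s)=f(\zeta^{-1}w)\,\gamma s .$$
We call the action of $\gamma$ at $w=0$ the *holonomy* of the fibre.

These descriptions show that $T=\operatorname{tr}G$ lies in $H^0(\mathcal O(Q))$ and that $D=\det G$ has divisor $\sum_j\pi(p_j^+)-Q$. They also give $D(x_i)=d_i^{a_i}$ and $T(x_i)=P_{a_i}(t_i,d_i)$. So $W$ takes values in $V_\ell$. It is continuous, since it is determined by transport around finitely many loops in $Y\setminus Z$.

The following gluing principle is standard; compare [DG].

**Lemma 3.** *Let $\nu:C\to\Sigma$ be a finite map from a compact connected Riemann surface. Consider a class of bundles defined by conditions local on $\Sigma$. Suppose that members exist locally, that any two are locally isomorphic, and that their automorphism sheaves are identified with $\nu_*\mathcal O_C^*$ compatibly with isomorphisms. Then global members exist, and their isomorphism classes form a torsor under $\operatorname{Pic}C$.*

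*Proof.* Choose members over a cover of $\Sigma$ by discs. They are isomorphic over each overlap $U$, because $H^1(\nu^{-1}U,\mathcal O^*)=0$ for an open Riemann surface. The failure of the chosen isomorphisms to satisfy the cocycle condition is a class in $H^2(C,\mathcal O^*)$. This group vanishes by the exponential sequence. After refining the cover we may therefore correct the isomorphisms and glue. Objects locally isomorphic to a given one are classified by $H^1(\Sigma,\nu_*\mathcal O_C^*)=\operatorname{Pic}C$. ∎

**Lemma 4.** *Near a fibre of multiplicity $a$ missing $Z$, a line bundle with monodromy $\eta(z)$ and holonomy $\lambda$ has a frame $e$ with $\gamma e=\eta^{1/a}e$. Here the root is the one with value $\lambda$ at $0$.*

*Globally, let $\eta$ be a rational function with divisor supported in $\pi(Z)$, and let $\lambda_i^{a_i}=\eta(x_i)$. Line bundles with monodromy $\eta$ and holonomies $\lambda_i$ exist and form a torsor under $\operatorname{Pic}\Sigma=\mathbb Z$.*

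*Proof.* The automorphism $\eta^{-1/a}\gamma$ generates an action of $\mathbb Z/a$ that is trivial on the central fibre. Averaging gives an invariant frame. The global statement is then Lemma 3 with $C=\Sigma$. ∎

Fix $v=(T,t_1,\dots,t_n)\in V_\ell$. Say that a rank two bundle is *of type $v$* if:

- it has the prescribed weights;
- its monodromy has trace $T$ and determinant $D$;
- its holonomy over $x_i$ has trace $t_i$ and determinant $d_i$, for each $i$.

By Proposition 2, $W^{-1}(v)$ is the set of polystable bundles of type $v$ with determinant $\Lambda$.

## 3. Smooth spectral curves

For regular fibrations, the spectral description used here is that of [BH, §5]. At an exceptional fibre, the extra datum is exactly the trace $t_i$.

**Proposition 5.** *Suppose $\delta\in H^0(\mathcal O(2Q))$ has simple zeros. Let $\nu:C\to\Sigma$ be the double cover branched at these $2\ell$ points. Then $W^{-1}(v)$ is a torsor under $\operatorname{Pic}^0C$.*

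*Proof.* The curve $C$ is given by $\eta^2-T\eta+D=0$. The algebra $\mathcal A=\nu_*\mathcal O_C$ is $\mathcal O[\eta]$ away from $Q$ and $\mathcal O[\eta^{-1}]$ near $Q$. We show that bundles of type $v$ exist locally, are locally unique, and have endomorphism algebra $\mathcal A$, with $\eta$ acting as $G$.

*Regular fibres.* At $x\notin Q$ the matrix $G(x)$ is not scalar, since otherwise $\delta$ would vanish to second order. So $G$ has a cyclic vector near $x$. It is conjugate to the companion matrix, which has the required weight and has centralizer $\mathcal O[G]$. At $x\in Q$ apply the same argument to $G^{-1}$. Its discriminant $\delta/D^2$ has at most a simple zero.

*Exceptional fibres.* Let $\lambda,\mu$ be the roots of $X^2-t_iX+d_i$, and put $a=a_i$. Since $v\in V_\ell$, the roots of $\eta^2-T(x_i)\eta+D(x_i)$ are $\lambda^a$ and $\mu^a$.

If $\lambda^a\ne\mu^a$, the bundle is the sum of the two eigenbundles of $G$, and Lemma 4 gives the claim.

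Suppose instead that $\mu=\zeta^m\lambda$ with $0\le m<a$. Then $\delta$ has a simple zero in $z$. Define $G^{1/a}$ by holomorphic functional calculus, using the branch that takes $\lambda^a$ to $\lambda$. Then $\sigma=\gamma G^{-1/a}$ commutes with $G$ and satisfies $\sigma^a=1$. At $w=0$ its eigenvalues are $1$ and $\zeta^m$. By averaging, choose a frame with
$$\sigma e_1=e_1,\qquad\sigma e_2=\zeta^me_2 .$$
Put $G_0=G-T/2$, so that $G_0^2=\delta/4$. We claim that the frame can be chosen to satisfy also
$$G_0e_1=w^me_2,\qquad G_0e_2=\frac{\delta}{4w^m}\,e_1.\tag{5}$$

If $m=0$, then $G_0$ is a matrix function of $z$, and we use a cyclic vector as before. If $m>0$, commutation with $\sigma$ gives
$$G_0=\begin{pmatrix}f(z)&w^{a-m}b(z)\\ w^mc(z)&-f(z)\end{pmatrix},\qquad\delta/4=f^2+zbc .$$
The simple zero of $\delta$ forces $f(0)=0$ and $c(0)\ne0$. We may therefore replace $e_2$ by $w^{-m}G_0e_1$, which gives (5).

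This proves local uniqueness. Conversely, (5) and $\gamma=\sigma G^{1/a}$ define a local bundle of type $v$. An endomorphism commutes with $\sigma$ and $G_0$. It sends $e_1$ to a $\sigma$-invariant section, which has the form $(h_0(z)+h_1(z)G_0)e_1$. Since $e_1$ is cyclic for $w\neq0$, the endomorphism equals $h_0+h_1G_0\in\mathcal A$.

By Lemma 3, the bundles of type $v$ form a torsor under $\operatorname{Pic}C$. By Lemma 4, their determinants lie in a torsor under $\operatorname{Pic}\Sigma=\mathbb Z$ that contains $\Lambda$. The determinant of an element of $\mathcal A$ is its norm. So twisting by a class in $\operatorname{Pic}C$ changes the determinant by the degree of that class. The bundles with determinant $\Lambda$ therefore form a torsor under $\operatorname{Pic}^0C$.

Finally, a line subbundle would give a rational eigenvalue of $G$, which is impossible because $\delta$ is not a square. So all these bundles are stable. ∎

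## 4. Reducible spectral curves

In this section $\ell=1$. Choose $z$ with $\pi(p^-)=\infty$. Then $T=u_1z+u_0$, and $D$ is a polynomial of degree exactly one. In particular $\delta\not\equiv0$.

If $\delta$ has simple zeros, then $C\cong\mathbb P^1$ and $W^{-1}(v)$ is a single point. In the remaining case there are infinitely many bundles, and stability selects one of them.

**Proposition 6.** *If $\ell=1$ and $\delta$ has a double zero, then $W^{-1}(v)$ is a single point.*

*Proof.* Now $\delta$ is a square, so the eigenvalues of $G$ are polynomials with product $D$. They are therefore $\eta_1=c$ and $\eta_2=D/c$ for a constant $c\ne0$. Their difference has a single simple zero $x\in\mathbb C$, and $x\neq\pi(p^+)$.

Let $a\ge1$ be the multiplicity of the fibre $Y_x$. Let $H=\mathcal O_Y(Y_x)$ be the line bundle generated near $Y_x$ by $1/w$. It has degree $1/a$ and monodromy $1$. Its holonomy is $\zeta$ on $Y_x$ and $1$ on every other fibre, and $H^a$ generates $\operatorname{Pic}\Sigma$.

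*Step 1: a chain of line bundles.* Let $\mathcal L$ be the set of line bundles with monodromy $c$ whose holonomy over each $x_i$ is a root of $X^2-t_iX+d_i$. For $x_i\ne x$, exactly one root has $a_i$-th power $c$. Over $x$, both prescribed eigenvalues of the holonomy have $a$-th power $c$. (If $a=1$, both equal $c$.)

By Lemma 4, $\mathcal L$ is non-empty and consists of the bundles $LH^k$, for a fixed $L$, with $k$ in one or two residue classes modulo $a$. List them as $L_j$, $j\in\mathbb Z$, in order of increasing degree. Then:

- $\deg L_j$ increases strictly from $-\infty$ to $+\infty$;
- $L_{j+1}=L_jH^m$ for some $m$, depending on $j$, with $0<m\le a$;
- the holonomies of $L_j$ and $L_{j+1}$ on $Y_x$ are the two prescribed eigenvalues, counted with multiplicity.

Each sum $S_j=L_j\oplus\Lambda L_j^{-1}$ has type $v$ and determinant $\Lambda$.

*Step 2: the eigenbundles.* Let $E$ have type $v$ and determinant $\Lambda$. Its only line subbundles are the saturated eigenbundles $K_1,K_2$ of $G$ for $\eta_1,\eta_2$. Away from $Y_x$ we have $E=K_1\oplus K_2$. Over $\infty$ this follows by considering $G^{-1}$, whose eigenvalues there are $1/c$ and $0$.

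Let $m$ be the order in $w$ to which $K_1\otimes K_2\to\Lambda$ vanishes along $Y_x$. Then $E/K_2=K_1H^m$, and both $K_1$ and $K_1H^m$ lie in $\mathcal L$. If $m=0$, then $E$ is one of the $S_j$.

Suppose $m>0$. The map $G-\eta_2$ induces $E/K_2\to K_1$. Its composite with $K_1\to E/K_2$ is $\eta_1-\eta_2$, which has order $a$ in $w$. Hence $m\le a$.

The bundles $K_1$ and $K_2$ coincide along $Y_x$, so they have the same holonomy $\lambda$ there. The holonomy of $E$ thus has eigenvalues $\lambda$ and $\lambda\zeta^m$. For $0<k<m$ the number $\lambda\zeta^k$ is neither of these, so $K_1H^k\notin\mathcal L$. Therefore, for some $j$,
$$K_1=L_j,\qquad K_2=\Lambda L_{j+1}^{-1}.\tag{6}$$

*Step 3: exactly one bundle satisfies (6).* Define $K_1,K_2$ by (6), and let $L_{j+1}=L_jH^m$. By Step 1, $K_1$ and $K_2$ have the same holonomy $\lambda$ on $Y_x$. By Lemma 4, choose frames with $\gamma e_k=r_k(z)e_k$ and $r_k(0)=\lambda$ for $k=1,2$.

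Consider locally free sheaves on the disc that contain $K_1\oplus K_2$ with colength $m$ at $0$, and in which both summands are saturated. These are exactly the sheaves spanned by
$$e_1,\qquad w^{-m}\bigl(e_2+b(w)e_1\bigr),$$
where $b$ is a unit, determined modulo $w^m$. Such a sheaf is $\gamma$-invariant if and only if
$$r_1\,b(\zeta^{-1}w)\equiv r_2\,b(w)\pmod{w^m}.$$
Since $m\le a$ and $r_k\equiv\lambda\pmod{w^a}$, this says that $b$ is constant modulo $w^m$. Scaling $K_1$ identifies all non-zero constants. So (6) determines exactly one bundle $E_j$. It has determinant $\Lambda$, and it has type $v$ by Step 1.

*Step 4: stability.* The bundle $S_j$ is polystable exactly when $\deg L_j=0$. The bundle $E_j$ is indecomposable, because its two line subbundles meet. By (6), it is stable exactly when
$$\deg L_j<0<\deg L_{j+1}.$$
Since $\deg L_j$ increases strictly from $-\infty$ to $+\infty$, exactly one bundle among all the $S_j$ and $E_j$ is polystable. ∎

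## 5. Bounded Wilson loops imply compactness

We allow the singular points to move and to collide, as Theorem B requires. Convergence always means $C^\infty_{\rm loc}$ convergence after gauge transformations.

**Proposition 7.** *Let $Z_j$ be sets of $2\ell$ points converging in $Y^{2\ell}$, and let $Z_\infty$ be the set of limit points. Let $E_j$ be rank two monopoles with weight $(1,0)$ or $(0,-1)$ at each point of $Z_j$. Suppose that:*

- *the monopoles $\det E_j$ converge on $Y\setminus Z_\infty$;*
- *the functions $T_j^2/D_j$ are uniformly bounded on a closed disc $U\subset\Sigma$ disjoint from $\pi(Z_\infty)$ and the $x_i$.*

*Then a subsequence converges on $Y\setminus Z_\infty$ to a tame solution of $F=*\nabla\Phi$. If exactly $e$ of the points converge to $p$, the weight $(k_1,k_2)$ of the limit at $p$ satisfies $|k_1-k_2|\le e$.*

*Proof.* We drop the index $j$. All constants are independent of $j$, for $j$ large. Let $\Phi^0$ be the trace-free part of $\Phi$, with eigenvalues $\pm i\varphi$, $\varphi\ge0$. Normalize the norm on $\mathfrak{su}(2)$ so that $|\Phi^0|=\varphi$. Let $m$ be the mean of $\varphi$ over $Y$.

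*Step 1: $\varphi$ stays close to its mean.* The Bianchi identity gives $\nabla^*\nabla\Phi^0=0$. Hence $\Delta\varphi^2=2|\nabla\Phi^0|^2$, and $\varphi$ is subharmonic on $Y\setminus Z$ by Kato's inequality.

Near each singular point, $\varphi=1/4r+O(1)$. So $f=\varphi-\frac14\sum_{p\in Z}\Gamma_p$ is bounded and satisfies $\Delta f\ge-2\pi\ell/\operatorname{vol}(Y)$ on $Y\setminus Z$. Points are removable for bounded subsolutions. Hence
$$\mu=\Delta f+2\pi\ell/\operatorname{vol}(Y)$$
is a positive measure on $Y$, of total mass $2\pi\ell$. Green's formula gives
$$\varphi=m+\frac14\sum_{p\in Z}\Gamma_p-\frac1{4\pi}\int_Y\Gamma_y\,d\mu(y).$$
The functions $\Gamma_y$ are uniformly bounded below and uniformly bounded in $L^2$. Therefore
$$\varphi\le m+C+\sum_{p\in Z}\frac1{4r_p},\qquad\|\varphi-m\|_{L^2(Y)}\le C.\tag{7}$$
For a fixed cutoff function $\chi\geq0$ supported away from $Z_\infty$, it follows that
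$$2\int\chi|\nabla\Phi^0|^2=\int(\varphi^2-m^2)\Delta\chi\le C_\chi(1+m).\tag{8}$$

*Step 2: the Wilson loops bound $m$.* By (7), (8) and Fubini's theorem, there is a fibre over $U$ on which
$$\int_0^1(\varphi-m)^2dt\le C,\qquad b:=\int_0^1|\nabla_\xi\Phi^0|\,dt\le C\sqrt{1+m}.$$
Along this fibre, let $s(t)$ solve $\nabla_\xi s=i\Phi s$, starting at an eigenvector of $G$ with eigenvalue $\eta$. Put
$$y=\langle i\Phi^0s,s\rangle/|s|^2 .$$
This function is real and periodic, and $|y|\le\varphi$. Integrating the derivative of $\log|s|$ gives
$$\int_0^1y\,dt=\log\bigl(|\eta|/|D|^{1/2}\bigr).\tag{9}$$
Since $(i\Phi^0)^2=\varphi^2$, the function $y$ satisfies the Riccati equation
$$y'=2(\varphi^2-y^2)+\langle i(\nabla_\xi\Phi^0)s,s\rangle/|s|^2 .$$
Integration over a period gives $2\int(\varphi^2-y^2)\le b$. The integrand is non-negative, so $\int|y'|\le2b$. With norms taken on the fibre, we obtain
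$$\Bigl|\int_0^1y\,dt\Bigr|\ge\|y\|_{L^2}-2b\ge\|\varphi\|_{L^2}-\sqrt b-2b\ge m-C\sqrt{1+m}.$$
On the other hand, $\eta/\sqrt D$ is a root of $X^2-(T/\sqrt D)X+1$. So (9) is bounded by hypothesis, and hence $m$ is bounded.

*Step 3: the limit.* By (7), (8) and the convergence of the determinants, $\Phi$ is locally bounded on $Y\setminus Z_\infty$, and $F=*\nabla\Phi$ is locally bounded in $L^2$. In dimension three this bound is above the critical exponent $3/2$. Uhlenbeck's theorem [U] therefore gives Coulomb gauges on balls of locally uniform size, in which $(A,\Phi)$ is bounded in $W^{1,2}$.

In these gauges the equation is a first-order elliptic system with quadratic nonlinearity, so all derivatives are locally bounded. The usual patching argument gives a convergent subsequence.

The limit satisfies $\varphi\le C+e/4r_p$ near $p$, by (7). Each $\operatorname{tr}\Phi_j$ equals $\frac i2\sum\pm\Gamma_{p'}$, summed over $p'\in Z_j$, plus a convergent constant. So the limit is tame.

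Given $\epsilon>0$, choose a flow box at $p$ in which $r_p\ge(1-\epsilon)(t^2+|z|^2)^{1/2}$. The scattering map $S$ of the limit satisfies
$$\frac{|S(z)|}{|\det S(z)|^{1/2}}\le\exp\int\varphi\,dt\le C|z|^{-e/(2-2\epsilon)} .$$
The left side is comparable to $|z|^{-|k_1-k_2|/2}$. Hence $|k_1-k_2|\le e$. ∎

## 6. Proofs of Theorems A and C(1)

**Proof of Theorem C(1).** Apply Proposition 7, with $Z$ fixed, to a sequence in $\mathcal M_\ell$ with bounded image. A subsequence converges to a tame solution with determinant $\Lambda$, which is a monopole by Proposition 2. At $p_j^\pm$ its weight satisfies $k_1+k_2=\pm1$ and $|k_1-k_2|\le1$. So the limit lies in $\mathcal M_\ell$.

It follows that $W$ has closed image. The set of $T$ for which $\delta$ has simple zeros is Zariski open, and it contains $T=0$. Its preimage in $V_\ell$ is dense, by continuity of the roots of the monic polynomials $P_{a_i}(\,\cdot\,,d_i)-T(x_i)$. Proposition 5 describes the fibres over this dense set and shows that they are non-empty. So $W$ is surjective. ∎

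**Proof of Theorem A.** By Propositions 5 and 6, $W:\mathcal M_1\to V_1$ is a continuous bijection. Let $v_j\to v$ in $V_1$. By Theorem C(1), every subsequence of $W^{-1}(v_j)$ has a convergent subsequence, whose limit must be $W^{-1}(v)$. Thus $W^{-1}$ is continuous.

*Smoothness.* Use the coordinate of §4 and put $z_i=z(x_i)$. Then $V_1\subset\mathbb C^{n+2}$ is cut out by the functions
$$P_{a_i}(t_i,d_i)-u_1z_i-u_0,\qquad i=1,\dots,n.$$
A linear relation among their differentials has coefficients $c_i$ with
$$\sum c_i=\sum c_iz_i=0,\qquad c_i\,\partial_tP_{a_i}(t_i,d_i)=0 .$$
The $z_i$ are distinct, so a non-trivial relation has at least three non-zero coefficients. Now
$$\partial_tP_a(\lambda+\mu,\lambda\mu)=a\,\frac{\lambda^a-\mu^a}{\lambda-\mu}.$$
So $\partial_tP_{a_i}=0$ implies $\delta(x_i)=(\lambda^{a_i}-\mu^{a_i})^2=0$. But $\delta$ is a non-zero polynomial of degree at most two, and it cannot have three zeros. Hence $V_1$ is a smooth surface.

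*Identification with the Milnor fibre.* For $n\le2$, eliminating variables gives $V_1\cong\mathbb C^2$. Suppose $n\ge3$, and put $a=\prod a_i$. Give $u_0,u_1$ weight $a$ and $t_i$ weight $a/a_i$. Weighted scaling by $s\neq0$ carries $V_1$ to the surface $V(s)$ obtained by replacing each $d_i$ with $s^{2a/a_i}d_i$. At $s=0$ we get
$$V(0)=\{t_i^{a_i}=u_1z_i+u_0\text{ for all }i\}.$$
Eliminating $u_0,u_1$ identifies $V(0)$ with $X(a_1,\dots,a_n)$. The condition on minors holds because the $z_i$ are distinct. Thus $V(s)$ is a smoothing of this isolated complete intersection singularity.

Let $\psi=|u_0|^2+|u_1|^2+\sum|t_i|^{2a_i}$. This function is proper and weighted homogeneous. By homogeneity, $V(0)$ is transverse to its positive level sets. So for small $s\neq0$, the surface $V(s)$ is transverse to $\{\psi=1\}$, and $V(s)\cap\{\psi\le1\}$ is the Milnor fibre. For a complete intersection, the Milnor fibre does not depend on the smoothing [L].

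Scaling back, $V_1\cap\{\psi\le R\}$ is the Milnor fibre for all large $R$, and $\psi|_{V_1}$ has no large critical values. Hence $V_1$ is diffeomorphic to the interior of the Milnor fibre. ∎

The Milnor fibre of an isolated complete intersection surface singularity is simply connected and parallelizable, and its boundary is the link [L]. Together with [N] and (1), this proves the Corollary.

## 7. Flat connections as vanishing cycles

We prove Theorem B. The determinant $\Lambda_j$ has Higgs field $\frac i2(\Gamma_{p^+}-\Gamma_p)$, which tends smoothly to zero away from $p$. Since $H_1(Y;\mathbb Z)=0$, the monopoles $\Lambda_j$ converge to the trivial one. Hence $D_j\to1$ on compact subsets of $\mathbb C$, and $d_i\to1$.

**The nodes.** By the Jacobian calculation in §6, a point of $V^{(\infty)}$ is singular exactly when each $t_i$ is a critical point of $P_{a_i}(\,\cdot\,,1)$. These critical points are
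$$t_i=2\cos(\pi l_i/a_i),\qquad0<l_i<a_i .$$
They are non-degenerate and have critical values $2(-1)^{l_i}$.

At a singular point, the affine function $T$ takes values in $\{\pm2\}$ at three points. So $T$ is a constant $2\varepsilon$, where $\varepsilon=(-1)^{l_i}$ for all $i$. Eliminating $u_0,u_1$ presents $V^{(\infty)}$ as
$$\sum_{i=1}^3c_iP_{a_i}(t_i,1)=0,\qquad c_i\ne0 .$$
Its singular points are therefore nodes. (Nodal surfaces built from Chebyshev polynomials go back to Chmutov.)

**The representations.** We have
$$\pi_1Y=\langle f_1,f_2,f_3\mid f_1^{a_1}=f_2^{a_2}=f_3^{a_3},\ f_1^{b_1}f_2^{b_2}f_3^{b_3}=1\rangle ,$$
where $\gcd(a_i,b_i)=1$. Here $f_i$ is the $i$-th exceptional fibre, and the central element $h=f_i^{a_i}$ is the regular fibre. Each $f_i$ is a word in $f_i^{b_i}$ and $h$.

If $\rho$ is irreducible, then $\rho(h)=\pm1$. No $\rho(f_i)$ is central, since otherwise the last relation would make the image abelian. So
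$$v_\rho=\bigl(T\equiv\operatorname{tr}\rho(h),\ t_i=\operatorname{tr}\rho(f_i)\bigr)$$
is a node.

Conversely, a node specifies $\varepsilon$ and three non-central conjugacy classes whose elements have $a_i$-th power $\varepsilon$. Taking $b_i$-th powers maps the $i$-th class bijectively onto a class with trace different from $\pm2$. By the Fricke–Vogt theorem, there is a triple in $SL_2(\mathbb C)$ with product $1$ and any prescribed traces. It is unique up to conjugacy when it is irreducible. We thus obtain a representation with the given invariants. It is irreducible, because a reducible representation of a perfect group has all traces equal to $2$. Hence $\rho\mapsto v_\rho$ is a bijection.

**The limits.** Let $W(E_j)\to v_\rho$. By Propositions 7 and 2, every subsequence has a further subsequence converging on $Y\setminus\{p\}$ to a monopole $E$. It has trivial determinant, Wilson loops $v_\rho$, and weight $(0,0)$ or $(1,-1)$. The following two claims complete the proof.

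*Claim 1. If the weight is $(0,0)$, then $\rho$ is conjugate into $SU(2)$, and $E$ is the corresponding flat connection with $\Phi=0$.*

The function $|\Phi|^2$ is bounded and subharmonic, hence constant. So $\nabla\Phi=0$ and $F=0$. If $\Phi\ne0$, then $E$ is a sum of flat line bundles, which are trivial. The eigenvalues of $G$ are then $e^{\pm\varphi}\ne\pm1$, contradicting $T=2\varepsilon$. So $\Phi=0$. The holonomy representation of $E$ has invariants $v_\rho$, so it is irreducible and conjugate to $\rho$.

*Claim 2. If the weight is $(1,-1)$, then $E$ is irreducible and $\rho$ is not conjugate into $SU(2)$.*

The endomorphism $G-\varepsilon$ is nilpotent and has a simple pole over $q=\pi(p)$. So $G$ is not diagonalizable, and $E$ is irreducible. Let $L\subset E$ be the kernel of $G-\varepsilon$. It has constant monodromy $\varepsilon$, so it extends over $p$. By Proposition 2, $\deg L\le0$. The map $G-\varepsilon$ induces a non-zero map from $E/L=L^{-1}$ to $L$, with a simple pole over $q$ and no other pole.

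For a bundle on $Y$ with monodromy $1$, the direct image under $\pi$ is a holomorphic bundle of the same rank on $\mathbb P^1$. Indeed, choose a local frame with $\gamma e_k=\zeta^{m_k}e_k$ and $0\le m_k<a$. Then the sections $w^{m_k}e_k$ form a frame of the direct image. In particular, the map just constructed gives
$$\deg\pi_*(L^2)\ge-1 .$$

Let $R$ be the flat bundle of $\rho$. Then $L\otimes R$ has monodromy $1$. The holonomy $\lambda_i$ of $L$ over $x_i$ is an eigenvalue of the holonomy of $E$, and hence of $\rho(f_i)$. So the holonomy of $L\otimes R$ has eigenvalues $1$ and $\lambda_i^2$. One of the two exponents $m_k$ is therefore zero at each $x_i$, which shows that
$$\det\pi_*(L\otimes R)=\pi_*(L^2).$$
By Riemann–Roch on $\mathbb P^1$,
$$h^0(\pi_*(L\otimes R))\ge\deg\pi_*(L^2)+2\ge1 .$$
Thus there is a non-zero morphism $L^{-1}\to R$, and $\deg L^{-1}\ge0$.

If $\rho$ were unitary, $R$ would be a monopole with $\Phi=0$. By (F3) and Lemma 1 this morphism would be parallel, contradicting the irreducibility of $\rho$. ∎

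## 8. Existence in every rank

We prove Theorem C(2). Necessity follows from Stokes' theorem applied to $\operatorname{tr}F$.

For sufficiency, choose a map $\nu:C=\mathbb P^1\to\Sigma$ of degree $N$ with monodromy group $S_N$, unbranched over $\pi(Z)$ and the $x_i$. A generic rational map has these properties. Then $Y'=C\times_\Sigma Y$ is a Seifert manifold over $C$ whose Euler number is $N$ times that of $Y$. This number is non-zero, so $Y'$ is a rational homology sphere.

Number the sheets of $\nu$ over each point of $\pi(Z)$, and write each weight in decreasing order. Assign the $k$-th entry of the weight at $p$ to the preimage of $p$ on the $k$-th sheet. The assigned integers have sum zero. By the beginning of §2, applied to any metric of our type on $Y'$, there is a line bundle $L$ on $Y'$ with these weights.

Let $E$ be the direct image of $L$ on $Y$. Locally $Y'\to Y$ is the product of $\nu$ with the identity of an interval. So $E$ is a bundle of rank $N$ with the prescribed weights.

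The monodromy of $L$ is a rational function $\eta$ on $C$. Its order at a point is the sum of the weights on the corresponding fibre. Some weight has unequal entries, so by our ordering $\eta$ has different orders at two points of some fibre of $\nu$. Hence $\eta\notin\mathbb C(\Sigma)$.

Since $S_{N-1}$ is a maximal subgroup of $S_N$, the function $\eta$ generates $\mathbb C(C)$ over $\mathbb C(\Sigma)$. The characteristic polynomial of the monodromy of $E$ is therefore irreducible. So $E$ has no proper non-zero subbundle.

Finally, for $s\in\mathbb R$ the connection $d-is\alpha$ with $\Phi=0$ defines a line bundle on $Y$ of degree $\frac s{2\pi}\int\alpha\wedge d\alpha$. The Euler number is non-zero, so this degree takes every real value. Tensor $E$ with such a line bundle to make its degree zero. By (F3) the result comes from a monopole, which is irreducible because the bundle has no proper non-zero subbundle. ∎

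## 9. A conjecture

The definition of $\mathcal M_1$ does not involve the circle action. Theorem A therefore suggests the following statement, which is not proved here.

**Conjecture.** For every integral homology 3-sphere $Y$ with a generic metric, $\mathcal M_1$ is homeomorphic to the interior of a compact smooth spin 4-manifold with oriented boundary $Y$ and signature $8\lambda(Y)$.

This would give a direct explanation of why the Casson invariant lifts the Rokhlin invariant.
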